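\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{On Cartan subalgebras of existentially closed II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of whether existentially closed II$_1$ factors have Cartan subalgebras. We show that no existentially closed factor containing $L(\F_2)$ has one. Consequently, every separable II$_1$ factor embeds into an existentially closed factor without Cartan subalgebras. The result follows from a statement about arbitrary regular subalgebras: if $M$ is existentially closed and contains $L(\F_2)$, and $B\subseteq M$ is regular, then $M$ is amenable relative to $B\vee(B'\cap M)$. We do not decide whether every existentially closed factor contains $L(\F_2)$.
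\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A von Neumann subalgebra $B$ of a II$_1$ factor $M$ is \emph{regular} if the unitaries of $M$ that normalize $B$ generate $M$. It is a \emph{Cartan subalgebra} if it is also maximal abelian. By the work of Feldman and Moore \cite{FM}, a separable II$_1$ factor has a Cartan subalgebra exactly when it comes from a measure preserving equivalence relation, possibly twisted by a $2$-cocycle. Popa \cite{Popa} proved that ultrapowers have no Cartan subalgebras. The first separable examples were the free group factors, treated by Voiculescu \cite{Voi} using free entropy, and many more have been found by the deformation/rigidity methods that originate in the work of Ozawa and Popa \cite{OP}.

Here we take up this problem for \emph{existentially closed} (e.c.) factors. These are the factors in which a finite system of equations has approximate solutions as soon as it has a solution in some extension. They were studied systematically by Farah, Goldbring, Hart, and Sherman \cite{FGHS}. Chifan, Drimbe, and Ioana \cite[Section 8]{CDI} raise the problem of whether e.c.\ factors arise from countable groups or their actions. They prove that an e.c.\ factor is never the group measure space algebra of an action of a group that is not inner amenable. This is the closest earlier result that we know of. It leaves open actions of inner amenable groups, as well as equivalence relations that do not come from free actions. To our knowledge, the literature contains no e.c.\ factor for which the existence of a Cartan subalgebra has been decided.

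Our main result is that \emph{an e.c.\ II$_1$ factor containing $L(\F_2)$ has no Cartan subalgebra} (Corollary \ref{nocartan}). This shows that e.c.\ factors without Cartan subalgebras exist, and that every separable II$_1$ factor embeds into one (Corollary \ref{universal}). It falls short of a statement about all e.c.\ factors, since we have not shown that they all contain $L(\F_2)$ (Question \ref{vN}).

The argument is arranged as follows. The second section concerns completely positive maps. We first turn a theorem of Ioana and Tan \cite{IT} into a norm inequality satisfied by every normal u.c.p.\ map $M\to M_d(M)$ when $M$ is e.c.\ (Proposition \ref{inner}). We then show that, for any unitaries $V_1,\dots,V_m$ with $\|\sum V_r\otimes\overline{V_r}\|=O(\sqrt m)$, there is a normal u.c.p.\ map on $L(\F_m)$ sending the $r$th generator to $cV_r$, with $c$ of order $m^{-1/4}$ (Proposition \ref{coupling}).

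Existential closedness plays no role in the third section. There we start from a regular subalgebra that contains its relative commutant and relative to which $M$ is not amenable. From its normalizer we build unitaries $V_1,\dots,V_m$ as above, which in addition have average correlation $O(m^{-1/2})$, in the trivial bimodule, with a tuple fixed in advance (Proposition \ref{unitaries}).

In the fourth section we compare the two exponents and obtain our theorem on regular subalgebras (Theorem \ref{main}) and its consequences. An appendix supplies a standard estimate on random orthonormal bases.

The reader is expected to know the basic theory of II$_1$ factors and their bimodules, as in \cite{AP}; no logic is needed. Tracial von Neumann algebras other than ultrapowers have separable predual, and inclusions are unital. We write $\tau$ for all normalized traces, $E_B$ for the trace preserving conditional expectation onto $B$, and $Z(B)$ for the center of $B$. The algebra $M_d(M)$ acts on $\bC^d\otimes L^2(M)$ from the left. For $x\in M$, we write $\rho(x)$ for right multiplication by $x$, both on $L^2(M)$ and on $\bC^d\otimes L^2(M)$.

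\section{Existentially closed factors and completely positive maps}

\subsection{General properties}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. A II$_1$ factor $M$ is \emph{existentially closed} if, for every tracial von Neumann algebra $N\supseteq M$, the diagonal embedding $M\to M^\omega$ extends to a trace preserving embedding of $N$.

\begin{fact}[see \cite{FGHS}]\label{exist}
Every separable II$_1$ factor embeds into a separable e.c.\ II$_1$ factor. Every e.c.\ II$_1$ factor is McDuff.
\end{fact}

Recall that a Hilbert $M$-bimodule $H$ is \emph{weakly contained} in $L^2(M)$ if, for all finite families $x_i,y_i\in M$, the norm of $\xi\mapsto\sum_i y_i\xi x_i$ on $H$ is at most its norm on $L^2(M)$.

\begin{fact}[Ioana--Tan \cite{IT}]\label{IT}
If $M$ is a separable e.c.\ II$_1$ factor, then every Hilbert $M$-bimodule is weakly contained in $L^2(M)$.
\end{fact}

We will use this in the following form.

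\begin{prop}\label{inner}
Suppose that $M$ is an e.c.\ II$_1$ factor and that $\Phi:M\to M_d(M)$ is a normal u.c.p.\ map. Then, for all $x_1,\dots,x_m\in M$ and $Y_1,\dots,Y_m\in M_d(M)$,
\[
\Big|\sum_{r=1}^m\tau(Y_r\Phi(x_r))\Big|\leq\Big\|\sum_{r=1}^mY_r\rho(x_r)\Big\|_{\B(\bC^d\otimes L^2(M))}.
\]
\end{prop}

\begin{proof}
Let $H$ be the contragredient of the bimodule associated with $\Phi$. It is an $M_d(M)$-$M$ bimodule with a unit vector $\xi$ such that $\langle Y\xi x,\xi\rangle=\tau(Y\Phi(x))$. Using matrix units, write $H=\bC^d\otimes H_0$ for an $M$-bimodule $H_0$. By Fact \ref{IT}, the left and right actions on $H_0$ define a $*$-representation of $C^*(M,\rho(M))\subseteq\B(L^2(M))$. Since $*$-representations are completely contractive, the operator $\zeta\mapsto\sum_rY_r\zeta x_r$ on $H$ has norm at most $\|\sum_rY_r\rho(x_r)\|$. Now apply the vector state given by $\xi$.
\end{proof}

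\subsection{Maps defined on a free group factor}

Let $g_1,\dots,g_m$ be the free generators of $\F_m$. We write $|w|$ for the length of $w\in\F_m$ and $\lambda(w)$ for the corresponding unitary in $L(\F_m)$. Given unitaries $V_1,\dots,V_m$, let $w\mapsto V_w$ be the representation of $\F_m$ with $V_{g_r}=V_r$.

\begin{fact}[Haagerup \cite{Haa}]\label{haagerup}
For $0<c<1$, the function $w\mapsto c^{|w|}$ is positive definite on $\F_m$.
\end{fact}

The next proof combines this with the classical observation, due to Godement \cite{God}, that a square summable positive definite function is a coefficient of the regular representation. Below, $\overline V$ denotes $V$ viewed in the conjugate algebra $\overline N$.

\begin{prop}\label{coupling}
Let $V_1,\dots,V_m$ be unitaries in a tracial von Neumann algebra $N$, and suppose that $K\geq1$ satisfies $\|\sum_rV_r\otimes\overline{V_r}\|_{\min}\leq K$. Set $c:=(4K)^{-1/2}$. Then there is a normal u.c.p.\ map $\phi:L(\F_m)\to N$ such that
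\[
\phi(\lambda(w))=c^{|w|}V_w\qquad\text{and}\qquad|\tau(\phi(y))|\leq\sqrt2\,\|y\|_2
\]
for all $w\in\F_m$ and $y\in L(\F_m)$.
\end{prop}

\begin{proof}
Set $X:=\sum_r(V_r\otimes\overline{V_r}+V_r^*\otimes\overline{V_r^*})$, so that $\|X\|\leq2K$. Expanding $X^k$ expresses $(\tau\otimes\overline\tau)(X^k)$ as a sum of nonnegative terms $|\tau(V_w)|^2$, one for each string of $k$ letters $g_r^{\pm1}$. Keeping only the reduced strings gives
\[
\sum_{|w|=k}|\tau(V_w)|^2\leq(2K)^k.
\]
Thus $f(w):=c^{|w|}\tau(V_w)$ satisfies $\sum_w|f(w)|^2\leq\sum_{k\geq0}(2Kc^2)^k=2$.

By Fact \ref{haagerup}, there are a unitary representation $\pi$ of $\F_m$ on a Hilbert space $H_\pi$ and a unit vector $\eta$ with $\langle\pi(w)\eta,\eta\rangle=c^{|w|}$. The representation $\sigma(w):=\pi(w)\otimes V_w$ on $H_\pi\otimes L^2(N)$ commutes with the right action of $N$. Its coefficient at $\zeta:=\eta\otimes\widehat1$ is $f$.

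Define
\[
\theta(y):=\sum_w\tau(y\lambda(w)^*)f(w),\qquad y\in L(\F_m).
\]
Then $|\theta(y)|\leq\sqrt2\|y\|_2$, so $\theta$ is normal. On the group ring, $\theta(y)=\langle\sigma(y)\zeta,\zeta\rangle$. By Kaplansky density, $\theta$ is therefore a state. Uniqueness of the GNS representation now shows that the restriction of $\sigma$ to the cyclic subspace $H_0$ generated by $\zeta$ extends to a normal representation of $L(\F_m)$.

Let $H$ be the closed span of the spaces $H_0u$, where $u$ ranges over the unitaries of $N$. Each $H_0u$ is $\sigma$-invariant and carries a copy of $\sigma|_{H_0}$. Hence $\sigma|_H$ is contained in a multiple of $\sigma|_{H_0}$, and it too extends to a normal representation $\widetilde\sigma$ of $L(\F_m)$.

Let $W:L^2(N)\to H$ be the isometry $Wa:=\eta\otimes a$, and set $\phi(y):=W^*\widetilde\sigma(y)W$. The operator $\phi(y)$ commutes with the right action of $N$, so it belongs to $N$. The map $\phi$ is normal and u.c.p., it has the required values on $\lambda(\F_m)$, and $\tau\circ\phi=\theta$.
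\end{proof}

\section{Regular subalgebras}

Throughout this section, $M$ is an arbitrary II$_1$ factor and $B\subseteq M$ is a regular subalgebra with $B'\cap M=Z(B)$. We let $\G$ denote the group of unitaries of $M$ that normalize $B$. The linear span of $\G$ is a weakly dense $*$-subalgebra of $M$. We write $\langle M,e_B\rangle\subseteq\B(L^2(M))$ for the basic construction and $\Tr$ for its canonical trace.

\begin{df}[{\cite[Section 2]{OP}}]
We say that $M$ is \emph{amenable relative to $B$} if there is a state $\psi$ on $\langle M,e_B\rangle$ such that $\psi|_M=\tau$ and $\psi(xT)=\psi(Tx)$ for all $x\in M$ and $T\in\langle M,e_B\rangle$.
\end{df}

\subsection{An abelian algebra normalized from both sides}

For $u\in\G$, let $e_u:=ue_Bu^*$, the projection onto $uL^2(B)$. Let $\D\subseteq\langle M,e_B\rangle$ be the von Neumann algebra generated by $Z(B)$ and the projections $e_u$. When $B$ is a Cartan subalgebra, $\D$ is the algebra of bounded measurable functions on the associated equivalence relation. In that case the next two lemmas are well known (see \cite{FM,CFW}).

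\begin{lemma}\label{abelian}
The algebra $\D$ is abelian, and it is normalized by $v$ and by $\rho(v)$ for every $v\in\G$. Moreover, $\bigvee_ue_u=1$ and $\D e_u=Z(B)e_u$ for every $u\in\G$.
\end{lemma}

\begin{proof}
Let $w\in\G$ and set $z:=w^*E_B(w)$. For $b\in B$ we have
\[
zb=w^*E_B((wbw^*)w)=bz,
\]
so $z\in B'\cap M=Z(B)$. Hence $z=E_B(z)=E_B(w)^*E_B(w)=z^*z$, and $z$ is a projection. It follows that
\[
e_we_B=wE_B(w^*)e_B=(wzw^*)e_B.
\]
This operator is self-adjoint, so $e_w$ commutes with $e_B$. Conjugating by $u\in\G$, we see that $e_{uw}$ commutes with $e_u$ and that $e_{uw}e_u\in Z(B)e_u$. Also, $Z(B)$ commutes with $e_u$ because $u^*Z(B)u=Z(B)$. Thus $\D$ is abelian and $\D e_u=Z(B)e_u$. Regularity gives $\bigvee_ue_u=1$.

Finally, $v\in\G$ normalizes $Z(B)$ and $ve_uv^*=e_{vu}$. Similarly, $\rho(v)$ commutes with $Z(B)$, and $\rho(v)e_u\rho(v)^*=e_{uv}$ because $uL^2(B)v=uvL^2(B)$.
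\end{proof}

\begin{lemma}\label{mean}
If $\D$ has a state that is invariant under $\Ad u$ for all $u\in\G$, then $M$ is amenable relative to $B$.
\end{lemma}

\begin{proof}
Let $\mu$ be such a state. We first check that $\mu=\tau$ on $Z(B)$. Since $M$ is a factor, $\G$ acts ergodically on $Z(B)$. If $Z(B)$ has an atom, then it is finite dimensional, its atoms are permuted transitively, and the claim is clear.

Suppose instead that $Z(B)$ is diffuse, and let $p,q\in Z(B)$ be projections of equal trace. By ergodicity and exhaustion, there are a partition of unity $(p_i)$ in $Z(B)$ refining $\{p,1-p\}$ and elements $u_i\in\G$ such that the projections $u_ip_iu_i^*$ also form a partition of unity, with those coming from $p$ adding up to $q$. Then $u:=\sum_iu_ip_i$ belongs to $\G$ and $upu^*=q$. Thus $\mu(p)$ depends only on $\tau(p)$. By additivity and monotonicity, $\mu(p)=\tau(p)$, which proves the claim.

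Since $\Tr(e_u)=1$ and $\bigvee_ue_u=1$, the trace $\Tr$ is semifinite on $\D$. Let $E:\langle M,e_B\rangle\to\D$ be the $\Tr$-preserving normal conditional expectation. By uniqueness, $E$ commutes with $\Ad u$ for $u\in\G$. For $x\in M$, $z\in Z(B)$, and $u\in\G$, we have
\[
\Tr(E(x)ze_u)=\Tr(xze_u)=\tau(xz)=\Tr(E_{Z(B)}(x)ze_u).
\]
By Lemma \ref{abelian}, this gives $E(x)=E_{Z(B)}(x)$.

The state $\psi:=\mu\circ E$ therefore restricts to $\tau$ on $M$, and it satisfies $\psi(xT)=\psi(Tx)$ for $x$ in the span of $\G$. By Cauchy--Schwarz, both sides are bounded in modulus by $\|x\|_2\|T\|$, so the identity extends to all $x\in M$.
\end{proof}

\subsection{Consequences of nonamenability}

The following is a measurable version of the row and column decomposition familiar from the theory of Littlewood functions on nonamenable groups (see \cite{Wys,Pis}).

\begin{lemma}\label{sparse}
Suppose that $M$ is not amenable relative to $B$, and let $\e>0$. Then, for arbitrarily large $d$, there are $h_1,\dots,h_d\in\G$ and projections $q_1,\dots,q_d\in\D$ such that
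\[
\sum_{j=1}^dq_j\leq\e d\qquad\text{and}\qquad(1-q_j)h_j(1-q_j)=0\quad(j=1,\dots,d).
\]
\end{lemma}

\begin{proof}
The automorphisms $\alpha_h:=\Ad h$, for $h\in\G$, preserve $\Tr$ and so define a unitary representation on $L^2(\D,\Tr)$. It has no almost invariant unit vectors, since the associated vector states would cluster at an invariant state on $\D$, contrary to Lemma \ref{mean}. Hence there is a finite set $S\subseteq\G$ containing $1$ for which $|S|^{-1}\sum_{h\in S}\alpha_h$ has norm less than $1$ on $L^2(\D,\Tr)$. Expanding a high power of this operator yields a list $h_1,\dots,h_d\in\G$, with $d$ as large as we like, such that $\|\sum_j\alpha_{h_j}\|\leq\e d/2$.

Let $C$ be the weak$^*$ compact convex set of $d$-tuples of positive contractions in $\D$. For $f\in C$ and normal states $\mu,\nu$ on $\D$, set
\[
Q(f;\mu,\nu):=\sum_j\mu(f_j)+\sum_j\nu(\alpha_{h_j}(1-f_j)).
\]
Write $\mu=\Tr(a^2\,\cdot\,)$ and $\nu=\Tr(b^2\,\cdot\,)$, where $a,b$ are nonnegative unit vectors in $L^2(\D,\Tr)$. Minimizing pointwise, we obtain
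\[
\min_{f\in C}Q(f;\mu,\nu)=\sum_j\Tr\big(\min\{a^2,\alpha_{h_j}^{-1}(b)^2\}\big)\leq\sum_j\langle\alpha_{h_j}(a),b\rangle\leq\frac{\e d}2.
\]
The function $Q$ is affine and weak$^*$ continuous in $f$, and affine in $(\mu,\nu)$. By the minimax theorem, there is $f\in C$ with
\[
\Big\|\sum_jf_j\Big\|+\Big\|\sum_j\alpha_{h_j}(1-f_j)\Big\|\leq\frac{\e d}2.
\]

Let $p_j:=1_{[1/2,1]}(f_j)$ and $q_j:=p_j\vee\alpha_{h_j}(1-p_j)$. Since $p_j\leq2f_j$ and $1-p_j\leq2(1-f_j)$, and since $\D$ is abelian, we have $\sum_jq_j\leq\e d$. Finally,
\[
h_j(1-q_j)h_j^*\leq h_j(1-p_j)h_j^*\leq q_j,
\]
which is the second assertion.
\end{proof}

We now attach the unitaries $h_j$ to $m$ different orthonormal bases of $\bC^d$. The bases are provided by the next lemma, which is proved in Appendix A.

\begin{lemma}\label{bases}
For every $m$ there are $\delta>0$ and $d_0$ with the following property. For each $d\geq d_0$ there are $m$ partitions $(p_{r,j})_{j=1}^d$, $r=1,\dots,m$, of the identity of $M_d(\bC)$ into rank one projections such that
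\[
\Big\|\Big(\sum_{j\in S}p_{r,j}\Big)\Big(\sum_{j\in S}p_{s,j}\Big)\Big\|\leq\frac1m
\]
whenever $r\neq s$ and $S\subseteq\{1,\dots,d\}$ has at most $\delta d$ elements.
\end{lemma}

The point of the following proposition is that the bounds do not depend on how many elements of $\G$ are needed to express the $x_r$. The last step of the proof is the row and column estimate that Haagerup and Pisier \cite{HP} use for the generators of a free group.

\begin{prop}\label{unitaries}
Suppose that $M$ is not amenable relative to $B$, and let $x_1,\dots,x_m$ be contractions in the linear span of $\G$. Then there are $d$ and unitaries $V_1,\dots,V_m\in M_d(M)$ such that
\[
\Big\|\sum_rV_r^*\rho(x_r)\Big\|\leq2\sqrt{2m}\qquad\text{and}\qquad\Big\|\sum_rV_r\otimes\overline{V_r}\Big\|_{\min}\leq2\sqrt{2m}.
\]
\end{prop}

\begin{proof}
Choose a finite set $F\subseteq\G$ containing $1$ whose span contains every $x_r$. Let $\delta$ and $d_0$ be as in Lemma \ref{bases}. Apply Lemma \ref{sparse} with $\e:=\delta/|F|$ to obtain $d\geq d_0$, unitaries $h_j$, and projections $q_j$. Let $p_{r,j}$ be given by Lemma \ref{bases}, and set
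\[
\widetilde q_j:=\bigvee_{v\in F}\rho(v)^*q_j\rho(v),\qquad V_r:=\sum_jp_{r,j}\otimes h_j,\qquad P_r:=\sum_jp_{r,j}\otimes\widetilde q_j.
\]
Each $V_r$ is a unitary in $M_d(M)$. By Lemma \ref{abelian}, all the projections $\rho(v)^*q_j\rho(v)$ lie in the abelian algebra $\D$. Thus $P_r$ is a projection in $M_d(\D)$, and
\[
\sum_j\widetilde q_j\leq\sum_{v\in F}\rho(v)^*\Big(\sum_jq_j\Big)\rho(v)\leq\delta d.
\]

View $M_d(\D)$ as the algebra of continuous $M_d(\bC)$-valued functions on the spectrum of $\D$. At any point of the spectrum, $P_r$ takes the value $\sum_{j\in S}p_{r,j}$, where $S$ does not depend on $r$ and $|S|\leq\delta d$. Hence $\|P_rP_s\|\leq1/m$ for $r\neq s$, and so
\begin{equation}\label{bessel}
\Big\|\sum_rP_r\Big\|=\big\|[P_rP_s]_{r,s}\big\|\leq1+\frac{m-1}m\leq2.
\end{equation}

Next, for $v\in F$ we have $q_j\rho(v)(1-\widetilde q_j)=0$. We also have $(1-\widetilde q_j)h_j^*(1-q_j)=0$, because $\widetilde q_j\geq q_j$. Together these give $(1-\widetilde q_j)h_j^*\rho(v)(1-\widetilde q_j)=0$. By linearity, the contractions $T_r:=V_r^*\rho(x_r)$ satisfy $(1-P_r)T_r(1-P_r)=0$, that is,
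\[
T_r=P_rT_r+(1-P_r)T_rP_r.
\]
Now use the inequality $\|\sum_ra_rb_r\|\leq\|\sum_ra_ra_r^*\|^{1/2}\|\sum_rb_r^*b_r\|^{1/2}$ together with \eqref{bessel}. It shows that each of $\sum_rP_rT_r$ and $\sum_r(1-P_r)T_rP_r$ has norm at most $\sqrt{2m}$. This proves the first estimate.

We also have $(1-P_r)V_r(1-P_r)=0$. The same computation, with $V_r\otimes\overline{V_r}$ in place of $T_r$ and $P_r\otimes1$ in place of $P_r$, proves the second estimate.
\end{proof}

\section{Absence of Cartan subalgebras}

\subsection{The main theorem}

\begin{thm}\label{main}
Suppose that $M$ is an e.c.\ II$_1$ factor containing a copy of $L(\F_2)$, and let $B\subseteq M$ be a regular von Neumann subalgebra. Then $M$ is amenable relative to $B\vee(B'\cap M)$.
\end{thm}

\begin{proof}
The algebra $B\vee(B'\cap M)$ contains its own relative commutant, and it is normalized by every unitary that normalizes $B$. Replacing $B$ by this algebra, we may assume that we are in the setting of Section 3. Suppose that $M$ is not amenable relative to $B$. Set
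\[
m:=2^{21},\qquad K:=2\sqrt{2m}=2^{12},\qquad c:=(4K)^{-1/2}=2^{-7}.
\]

Since $\F_m$ embeds into $\F_2$, we may regard $L(\F_m)$ as a subfactor of $M$. By Kaplansky density, there are contractions $x_1,\dots,x_m$ in the span of $\G$ such that $y_r:=x_r-\lambda(g_r)$ satisfies $\|y_r\|_2\leq2^{-18}$. Let $V_1,\dots,V_m\in M_d(M)$ be the unitaries that Proposition \ref{unitaries} associates with the $x_r$.

By the second estimate of that proposition, we may apply Proposition \ref{coupling} to obtain a normal u.c.p.\ map $\phi:L(\F_m)\to M_d(M)$. Set $\Phi:=\phi\circ E_{L(\F_m)}$. Then $\tau(V_r^*\Phi(\lambda(g_r)))=c$ for each $r$. Since $\|y_r\|\leq2$, the Cauchy--Schwarz and Kadison--Schwarz inequalities give
\[
|\tau(V_r^*\Phi(y_r))|^2\leq\tau(\Phi(y_r^*y_r))\leq\sqrt2\,\|y_r^*y_r\|_2\leq2\sqrt2\,\|y_r\|_2\leq2^{-16}=\frac{c^2}4.
\]
Therefore
\[
\Big|\sum_r\tau(V_r^*\Phi(x_r))\Big|\geq\frac{mc}2=2^{13}.
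\]
On the other hand, Proposition \ref{inner} and the first estimate of Proposition \ref{unitaries} yield
\[
\Big|\sum_r\tau(V_r^*\Phi(x_r))\Big|\leq\Big\|\sum_rV_r^*\rho(x_r)\Big\|\leq2^{12}.
\]
This contradiction completes the proof.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{nocartan}
Suppose that $M$ is an e.c.\ II$_1$ factor containing $L(\F_2)$. Then $M$ has no regular subalgebra $B$ such that $B$ and $B'\cap M$ are both amenable. In particular, $M$ has no Cartan subalgebra and no irreducible regular hyperfinite subfactor.
\end{cor}

\begin{proof}
Suppose that $B$ is such a subalgebra. By Connes' theorem \cite{Con}, $B$ and $B'\cap M$ are hyperfinite. They commute, so $B_1:=B\vee(B'\cap M)$ is hyperfinite as well. Thus $\langle M,e_{B_1}\rangle=\rho(B_1)'$ is injective, and there is a conditional expectation onto it from $\B(L^2(M))$. Composing this expectation with the state given by Theorem \ref{main}, we obtain a hypertrace for $M$. Then $M$ is amenable, which is impossible since it contains $L(\F_2)$.
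\end{proof}

\begin{cor}\label{universal}
Every separable II$_1$ factor embeds into a separable e.c.\ II$_1$ factor without Cartan subalgebras. There are uncountably many pairwise nonisomorphic such factors.
\end{cor}

\begin{proof}
Given $N$, use Fact \ref{exist} to embed $N\mathbin{\overline\otimes}L(\F_2)$ into an e.c.\ factor, and apply Corollary \ref{nocartan}. If there were only countably many e.c.\ factors without Cartan subalgebras, their tensor product would be a separable II$_1$ factor containing every separable II$_1$ factor. Ozawa \cite{Oza} proved that no such factor exists.
\end{proof}

The next corollary applies to all e.c.\ factors.

\begin{cor}\label{relations}
Let $A$ be a Cartan subalgebra of a II$_1$ factor $M$. Suppose that the associated equivalence relation contains the orbit relation of an essentially free action of $\F_2$. Then $M$ is not existentially closed.
\end{cor}

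\begin{proof}
Lift the two generators of the action to unitaries normalizing $A$. Every nontrivial reduced word $u$ in these lifts induces an essentially free transformation, so $E_A(u)=0$ and $\tau(u)=0$. The lifts thus generate a copy of $L(\F_2)$, and Corollary \ref{nocartan} applies.
\end{proof}

\begin{rmks}
\

\begin{enumerate}
\item The conclusion of Theorem \ref{main} cannot be strengthened to finite index, and the relative commutant cannot be omitted. Indeed, let $D$ be a Cartan subalgebra of the hyperfinite II$_1$ factor $\mathcal R$, and identify $M$ with $M\mathbin{\overline\otimes}\mathcal R$ using Fact \ref{exist}. Then $M\mathbin{\overline\otimes}D$ is regular, contains its relative commutant, and has infinite index. Meanwhile, $1\otimes D$ is a diffuse abelian regular subalgebra.
\item The proof of Theorem \ref{main} uses existential closedness only through Fact \ref{IT}. We have therefore shown that any II$_1$ factor that contains $L(\F_2)$ and has a Cartan subalgebra admits a bimodule that is not weakly contained in the trivial one.
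\end{enumerate}
\end{rmks}

A positive answer to the following question would extend Theorem \ref{main} and Corollary \ref{nocartan} to all e.c.\ factors.

\begin{question}\label{vN}
Does every e.c.\ II$_1$ factor contain a copy of $L(\F_2)$?
\end{question}

An approximately free tuple is not enough for our argument. The unitaries $V_r$ are chosen after the tuple, and Proposition \ref{coupling} produces a map on $L(\F_m)$ itself.

\appendix
\section{Incoherent bases}

In this appendix we prove Lemma \ref{bases}. The proof is the usual net argument for restricted isometry estimates, which goes back to Kashin \cite{Kas}.

Choose $\delta\in(0,1)$ so small that $2\delta\log(81e/\delta)\leq1/(8m^2)$. Let $d\geq1/\delta$ and $k:=\lfloor\delta d\rfloor$. For each $S\subseteq\{1,\dots,d\}$ of size $k$, choose a $\frac14$-net $X_S$ in the unit sphere of $\bC^S\subseteq\bC^d$ with $|X_S|\leq9^{2k}$. The union $X$ of these nets has at most
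\[
\binom dk81^k\leq(81ed/k)^k\leq(81e/\delta)^{\delta d}
\]
elements. If $p_S$ denotes the projection onto $\bC^S$, then every $T\in M_d(\bC)$ satisfies
\begin{equation}\label{net}
\|p_STp_S\|\leq2\max_{a,b\in X_S}|\langle Ta,b\rangle|.
\end{equation}

Let $W_1,\dots,W_m$ be independent Haar distributed unitaries in $M_d(\bC)$. For $r\neq s$, the unitary $W_r^*W_s$ is Haar distributed. Hence, for fixed unit vectors $a,b$ and $0<t<1$, the event $|\langle W_r^*W_sa,b\rangle|>t$ has probability $(1-t^2)^{d-1}$. Take $t=1/(2m)$. The probability that this event occurs for some $r\neq s$ and some $a,b\in X$ is at most
\[
m^2\exp\Big(\frac d{8m^2}-\frac{d-1}{4m^2}\Big),
\]
which is less than $1$ for all sufficiently large $d$.

For such $d$, fix unitaries $W_r$ for which none of these events occurs, and set $p_{r,j}:=W_rp_{\{j\}}W_r^*$. By \eqref{net}, we have $\|p_SW_r^*W_sp_S\|\leq1/m$ whenever $r\neq s$ and $|S|=k$. The same bound then holds for $|S|\leq k$, and this is the required estimate. \qed

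\begin{thebibliography}{99}

\bibitem{AP} C. Anantharaman and S. Popa, \emph{An introduction to II$_1$ factors}, book manuscript.

\bibitem{CDI} I. Chifan, D. Drimbe, and A. Ioana, \emph{Tensor product indecomposability results for existentially closed factors}, arXiv:2208.00259.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{CFW} A. Connes, J. Feldman, and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem{FGHS} I. Farah, I. Goldbring, B. Hart, and D. Sherman, \emph{Existentially closed II$_1$ factors}, Fund. Math. 233 (2016), 173--196.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. 234 (1977), 325--359.

\bibitem{God} R. Godement, \emph{Les fonctions de type positif et la th\'eorie des groupes}, Trans. Amer. Math. Soc. 63 (1948), 1--84.

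\bibitem{Haa} U. Haagerup, \emph{An example of a non nuclear C$^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between C$^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{IT} A. Ioana and H. Tan, \emph{Existential closedness and the structure of bimodules of II$_1$ factors}, J. Funct. Anal. 286 (2024), 110264.

\bibitem{Kas} B. S. Kashin, \emph{The widths of certain finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem{Oza} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004), 487--490.

\bibitem{OP} N. Ozawa and S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010), 713--749.

\bibitem{Pis} G. Pisier, \emph{Multipliers and lacunary sets in non-amenable groups}, Amer. J. Math. 117 (1995), 337--376.

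\bibitem{Popa} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory 9 (1983), 253--268.

\bibitem{Voi} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras}, Geom. Funct. Anal. 6 (1996), 172--199.

\bibitem{Wys} J. Wysocza\'nski, \emph{Characterization of amenable groups and the Littlewood functions on free groups}, Colloq. Math. 55 (1988), 261--265.

\end{thebibliography}

\end{document}
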